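\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\n}{_{\rm n}}
\newcommand{\s}{_{\rm s}}
\newcommand{\ns}{_{\rm ns}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\adv}{\!\cdot\!\B\nabla}

\title{Energy Spectra of Two-Fluid Turbulence\\
without a Closure for the Cross-Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cross-correlation of the normal and superfluid velocities
in developed turbulence without a closure. Starting from the Navier-Stokes
and Euler equations coupled by mean-field mutual friction, we prove that in
each octave of wave numbers the normal velocity equals the superfluid one
times an explicit factor $\theta(k)$, up to an error bounded by fourth-order
velocity moments. The inequality holds for any density ratio and any friction
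strength, and it extends to counterflow. It shows that the closure in use
since 2006 has the wrong strong-coupling limit, and that at equal densities
this closure doubles the large-scale frictional loss in counterflow. Keeping
only the usual algebraic model of the energy flux, we then find both spectra
at strong coupling in closed form for an arbitrary density ratio, together
with the critical friction that stops the cascade. We discuss the
applicability of these results to He~II.
\end{abstract}

\section*{INTRODUCTION}

On scales larger than the intervortex distance $\ell$, turbulent superfluid
helium is described by two velocity fields coupled by mutual
friction~\cite{VN}. The balance equations for the normal and superfluid
spectra, $E\n(k)$ and $E\s(k)$, contain two unknowns. One is the energy flux
over scales, as in a classical fluid. The other is the cross-spectrum
$E\ns(k)$, which fixes both the exchange of energy between the components and
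the loss of energy to friction. L'vov, Nazarenko and Skrbek~\cite{LNS}
proposed the interpolation
\begin{equation}\label{closure}
E\ns=\frac{\Om\s E\n+\Om\n E\s}{\Om\n+\Om\s+\nu k^2+\gamma\n+\gamma\s}\,,
\end{equation}
where $\Om\n,\Om\s$ are the friction frequencies, $\gamma\n,\gamma\s$ are the
eddy turnover frequencies and $\nu$ is the kinematic viscosity of the normal
fluid. With it they found the asymptotic spectra for very small and very large
density ratio.

Khomenko {\it et al.}~\cite{KLPP} rederived Eq.~(\ref{closure}) from a
Langevin model and generalized it to counterflow. In that form it underlies
the current analytical theories of the spectra~\cite{BLR,LP,LLNP}. Coflow at
comparable densities has been studied mainly by
simulation~\cite{RBL,Boue}, as has the dependence on the friction
law~\cite{Tsuzuki}. Exact relations of the K\'arm\'an-Howarth type are
known~\cite{Verma,Zhang}, but the cross-correlation enters them as an unknown.
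To our knowledge, no expression for it has been derived with a bound on the
error.

Here we derive such an expression. Two of its ingredients are old. The first
is the linear damping of a coupled eddy by viscosity and friction, estimated
by Vinen~\cite{Vinen00,VN}. The second is the commutator technique of DiPerna
and Lions~\cite{DL} and of Constantin, E and Titi~\cite{CET}, which Eyink
applied to the locality of cascades~\cite{Eyink}. The new step is to apply
this technique to the rapidly damped combination of the two velocities. The
sweeping by large eddies then cancels exactly, and what is left can be bounded.

Section~1 contains the main inequality, Eq.~(\ref{main}), and the resulting
energy balance. Everything in it is an exact consequence of the equations of
motion. Section~2 gives the spectra, for which a model of the flux is needed.
In Section~3 we compare our results with Eq.~(\ref{closure}) in coflow and in
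counterflow. Section~4 sums up and states what remains open.

\section{CROSS-CORRELATION IN TWO-FLUID TURBULENCE}

\subsubsection*{{\rm 1A.} Equations of motion}

We use the two-fluid equations with the mean-field friction of
Refs.~\cite{LNV,LNS,KLPP}. In the frame where the mean superfluid velocity
vanishes, the normal fluid has a mean velocity $\B U$, which is zero in coflow.
The solenoidal fluctuations $\B u\n$, $\B u\s$ obey
\begin{subequations}\label{eom}
\begin{align}
\partial_t\B u\s+\B u\s\adv\B u\s+\B\nabla P\s&=\Om\s\B w+\B f\s\,,\\
\partial_t\B u\n+(\B U+\B u\n)\adv\B u\n+\B\nabla P\n
 &=\nu\Delta\B u\n-\Om\n\B w+\B f\n\,.
\end{align}
\end{subequations}
Here $\B w=\B u\n-\B u\s$ is the slip velocity, and
\[
x=\rho\n/\rho\,,\quad y=\rho\s/\rho=1-x\,,\quad
\Om\s=x\Om\,,\quad\Om\n=y\Om\,,\quad 0<x<1\,.
\]
In helium $\Om\s=\alpha\omega_0$, where $\alpha$ is the friction parameter and
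$\omega_0$ is the rms superfluid vorticity. We need only that $\Om$ is a
positive constant. The forces $\B f\n,\B f\s$ may depend on the velocities.
They include the stirring near $k=k_0$ and any sink or truncation near
$k=1/\ell$.

We consider smooth solutions with finite moments that are statistically
stationary and homogeneous. Isotropy is not required. The brackets
$\langle\dots\rangle$ denote an ensemble average, or a space-time average in a
periodic box.

\subsubsection*{{\rm 1B.} Slaving of the normal velocity to the superfluid one}

\paragraph{a. Definitions.}
Let $\|\B v\|_q=\langle|\B v|^q\rangle^{1/q}$. The spectra are normalized by
$\langle\B u_i\cdot\B u_j\rangle=2\int E_{ij}\,dk$. The total spectrum and the
slip spectrum are
\[
E=xE\n+yE\s\,,\qquad E_w=E\n+E\s-2E\ns\,.
\]
A function $m(\B p)$ of the wave vector acts on a field by multiplying its
Fourier transform. We fix a smooth real function $\chi_1(q)$ supported in
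$1/2\le q\le2$. The filter $\chi(\B p)=\chi_1(p/k)$ then selects ``the band
$k$''. With $\delta_{\B l}\B v=\B v(\B r-\B l)-\B v(\B r)$, the size of the
increments of $\B v$ at the scale $1/k$ is
\[
S_{\B v}(k)=\sup_{l\le1/k}\|\delta_{\B l}\B v\|_4\,.
\]
We write $S\n,S\s$ for the two velocities, and put
$S=S\n+S\s$ and $W=\|\B w\|_4$. Cutting a long displacement into steps no
longer than $1/k$ gives
\begin{equation}\label{steps}
\|\delta_{\B l}\B v\|_4\le(1+kl)\,S_{\B v}(k)\qquad\mbox{for all }\B l\,.
\end{equation}

We treat three cases together:
\begin{enumerate}
\item[(i)] coflow, $U=0$, with any $x$, $\Om$ and $k$;
\item[(ii)] counterflow with $x<1/2$ and $kU\le M(\Om+\nu k^2)$, where $M$ is
any fixed number;
\item[(iii)] counterflow with any $x$ and $\nu k^2+kU\le\Om/20$.
\end{enumerate}
The letter $c$ denotes constants that depend only on $\chi_1$, on $x$ and, in
case (ii), on $M$. They remain bounded as $x\to0$. They do not depend on $k$,
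$\nu$, $\Om$, the size of the system or the cutoff.

\paragraph{b. Slow and fast modes.}
Put
\begin{equation}\label{xi}
\sigma=\nu p^2+i\B p\cdot\B U\,,\qquad\xi=\frac{\sigma}{\Om+\sigma}\,,\qquad
h=\tfrac12\Big[1+\sqrt{1-4x\xi(1-\xi)}\Big]\,.
\end{equation}
In the three cases $\sigma$ lies, respectively, on the half-line $\sigma\ge0$,
in the half-plane ${\rm Re}\,\sigma\ge0$, and in the half-disc
${\rm Re}\,\sigma\ge0$, $|\sigma|\le\Om/5$. Accordingly $\xi$ lies in a compact
set $\mathcal K$, which is the segment $[0,1]$, the disc $|\xi-1/2|\le1/2$, or
the image of the half-disc. On $\mathcal K$ the quantity $|4x\xi(1-\xi)|$ is at
most $x$, $2x$ or $4/5$, and so is less than one. Hence $h$ is analytic near
$\mathcal K$, and ${\rm Re}\,h\ge1/2$.

The linear part of Eqs.~(\ref{eom}) has the two damping rates
\begin{equation}\label{rates}
\Lambda=(\Om+\sigma)h\,,\qquad\lambda=(\Om+\sigma)(1-h)\,,
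\end{equation}
for which $\Lambda+\lambda=\Om+\sigma$ and $\Lambda\lambda=\Om\s\sigma$. These
two relations imply
\begin{equation}\label{product}
(\Lambda-\Om\s)(\Om\s-\lambda)=\Om\n\Om\s\,,\qquad
(\Lambda-\lambda)^2=[\sigma+(y-x)\Om]^2+4xy\Om^2\,.
\end{equation}
By the second identity, the rates have equal real parts only if
${\rm Re}\,\sigma=(x-y)\Om$ and $|{\rm Im}\,\sigma|\ge2\sqrt{xy}\,\Om$, which
also forces $|\sigma|\ge\Om$. None of the three regions contains such a point.
Each region is connected and contains $\sigma=0$, where $\Lambda=\Om$ and
$\lambda=0$. Therefore ${\rm Re}\,\Lambda>{\rm Re}\,\lambda$ throughout, and in
the band $k$
\begin{equation}\label{gap}
{\rm Re}\,\Lambda\ge(\Om+\nu p^2)/2\ge(\Om+\nu k^2)/8\,.
\end{equation}

The ratio of the normal to the superfluid velocity in the slow mode is
\begin{equation}\label{theta}
\theta=1-\frac{\lambda}{\Om\s}=1-\frac{\sigma}{\Lambda}
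=\frac{\Om\n}{\Lambda-\Om\s}\,.
\end{equation}
We measure the departure from this mode by the field
\begin{equation}\label{z}
\B z=\B u\n-\theta\B u\s=(1-\theta)\B u\n+\theta\B w\,.
\end{equation}
The linear terms in $\partial_t\B z$ are
$-(\sigma+\Om\n+\theta\Om\s)\B u\n+(\Om\n+\theta\Om\s)\B u\s$. By
Eq.~(\ref{theta}) the two brackets equal $\Lambda$ and $\theta\Lambda$. In the
nonlinear terms we use
$\B u\s\adv\B u\s=\B u\n\adv\B u\n-\B u\n\adv\B w-\B w\adv\B u\s$. This gives
\begin{subequations}\label{zeq}
\begin{align}
&\partial_t\B z+\Lambda\B z+\B N+\B\nabla(P\n-\theta P\s)
 =\B f\n-\theta\B f\s\,,\\
&\B N=(1-\theta)(\B u\n\adv\B u\n)+\theta(\B u\n\adv\B w)
 +\theta(\B w\adv\B u\s)\,.
\end{align}
\end{subequations}

\paragraph{c. Two estimates for advection terms.}
Let $m$ be smooth and compactly supported, with kernel $G(\B l)$, and define
\[
[m]=k^{-1}\int|\B\nabla G(\B l)|\,(1+kl)^2\,d^3l\,.
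\]
For a solenoidal field $\B v$ and any field $\B\phi$,
\begin{align*}
m(\B v\adv\B\phi)&=\int[\B\nabla G(\B l)\cdot\B v(\B r-\B l)]\,
 \B\phi(\B r-\B l)\,d^3l\,,\\
\B v\adv(m\B\phi)&=\int[\B\nabla G(\B l)\cdot\B v(\B r)]\,
 \B\phi(\B r-\B l)\,d^3l\,.
\end{align*}
Each square bracket integrates to zero, the first one by incompressibility. We
may therefore replace $\B\phi(\B r-\B l)$ by $\delta_{\B l}\B\phi$ in both
lines. Their difference is then
$\int(\B\nabla G\cdot\delta_{\B l}\B v)\,\delta_{\B l}\B\phi\,d^3l$. The
Minkowski and H\"older inequalities, with Eq.~(\ref{steps}), yield
\begin{subequations}\label{comm}
\begin{align}
\|m(\B v\adv\B\phi)-\B v\adv(m\B\phi)\|_2
 &\le k\,[m]\,S_{\B v}S_{\B\phi}\,,\label{comma}\\
\|m(\B v\adv\B\phi)\|_2&\le k\,[m]\,\|\B v\|_4\,S_{\B\phi}\,.\label{commb}
\end{align}
\end{subequations}

\paragraph{d. Size of the filters.}
We need these estimates for $m_1=\chi(1-\theta)$ and $m_2=\chi\theta$. Let
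\[
b=\frac{\Om}{\Om+\nu k^2}\,,\qquad g=\frac{\nu k^2+kU}{\Om+\nu k^2}\,.
\]
We claim that
\begin{equation}\label{filters}
[m_1]\le cg\,,\qquad[m_2]\le cb\,,\qquad
b/c\le|\theta|\le cb\ \ \mbox{in the band}\,.
\end{equation}
Indeed, Eq.~(\ref{theta}) can be written as
\[
1-\theta=\xi\cdot\frac1h\,,\qquad\theta=(1-\xi)\cdot\frac{y}{h-x(1-\xi)}\,.
\]
The last denominator equals $(\Lambda-\Om\s)/(\Om+\sigma)$. It is nonzero for
finite $\sigma$ by Eq.~(\ref{product}), and it equals one at $\xi=1$. Thus both
fractions are analytic and nonzero on the compact set $\mathcal K$. They tend
to one as $x\to0$.

In the band, $|\Om+\sigma|\ge(\Om+\nu k^2)/4$, and every derivative of $\sigma$
of order $j\ge0$ with respect to $\B p$ is at most $c(\nu k^2+kU)k^{-j}$. Since
$g$ is bounded in all three cases, the derivatives of order $j$ of
$\xi=\sigma/(\Om+\sigma)$ and of $1-\xi=\Om/(\Om+\sigma)$ are at most
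$cgk^{-j}$ and $cbk^{-j}$, respectively. Also $|1-\xi|\ge b/c$, which proves
the bounds on $|\theta|$. By the chain rule, the functions $m_1(k\B q)/g$ and
$m_2(k\B q)/b$ have bounded derivatives up to the sixth order. They are
supported in a fixed shell, so the gradients of their kernels are at most
$c(1+l)^{-6}$. This is integrable with the weight $(1+l)^2$, and
Eq.~(\ref{filters}) follows by rescaling.

\paragraph{e. The slaving inequality.}
By Eq.~(\ref{z}), $\chi\B z=m_1\B u\n+m_2\B w$. We apply Eq.~(\ref{comma}) to
the first two terms of $\chi\B N$, and Eq.~(\ref{commb}) to the third. As
$S_{\B w}\le2W$,
\[
\|\chi\B N-\B u\n\adv(\chi\B z)\|_2\le k[m_1]S\n^2+k[m_2]\,W(2S\n+S\s)\,.
\]
Now filter Eq.~(\ref{zeq}) with $\chi$, multiply by $\chi\B z$ and average. The
time derivative vanishes by stationarity. The pressure term vanishes because
$\chi\B z$ is solenoidal. The sweeping term vanishes by homogeneity:
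\[
\langle\chi\B z\cdot(\B u\n\adv)\chi\B z\rangle
=\tfrac12\B\nabla\cdot\langle\B u\n|\chi\B z|^2\rangle=0\,.
\]
The damping term is at least $(\Om+\nu k^2)\|\chi\B z\|_2^2/8$ by
Eq.~(\ref{gap}). The Cauchy-Schwarz inequality and Eq.~(\ref{filters}) then
give our main result:
\begin{equation}\label{main}
\boxed{\ \|\chi(\B u\n-\theta\B u\s)\|_2\le
\frac{c\,k\,(b\,WS+g\,S\n^2)+8\|\chi(\B f\n-\theta\B f\s)\|_2}{\Om+\nu k^2}\ }
\end{equation}
The velocity of the large eddies does not appear here. Only increments and the
slip velocity do.

The first term cannot be improved in general. To see this take $\nu=U=0$, so
that $\B z=\B w$, and consider
$\B u_{\rm n,s}=\pm\frac12w_0\B e_1+{\rm Re}(a_{\rm n,s}e^{ikr_1})\B e_2$, with
a random sign of $w_0$ and a random shift in $r_1$. Let a uniform force
maintain $w_0$, and let the force at wave number $k$ be the same for both
fluids. The steady Eqs.~(\ref{eom}) give
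$\Om(a\n-a\s)=-ikw_0(a\n+a\s)/2$. For small amplitudes and $k|w_0|\le\Om$, this
attains the bound up to a constant.

\subsubsection*{{\rm 1C.} Spectra and energy balance in coflow}

\paragraph{a. The small parameter.}
Let $U=0$. Then $\theta$ is real, $g=1-b$, and with $k_*^2=\Om/\nu$
\begin{equation}\label{thetak}
\theta(k)=1-\frac{2k^2}{k_*^2+k^2+\sqrt{(k_*^2+k^2)^2-4x\,k_*^2k^2}}\,,\qquad
\lambda(k)=\Om\s[1-\theta(k)]\,.
\end{equation}
From Eq.~(\ref{rates}), $\Om\le\Lambda\le\Om+\nu k^2$, and therefore
\begin{equation}\label{lambda}
\frac{x\nu k^2}{1+k^2/k_*^2}\le\lambda(k)\le x\nu k^2\,.
\end{equation}
Viscosity and friction together dissipate energy at the rate
\[
\ve_{\rm d}=x\nu\|\B\nabla\B u\n\|_2^2+xy\Om\|\B w\|_2^2\,,
\]
which cannot exceed the injection rate $\ve$. Let $F$ be the larger of the two
flatness factors $\|\cdot\|_4^4/\|\cdot\|_2^4$ of $\B w$ and of
$\B\nabla\B u\n$. Define
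\begin{equation}\label{eta}
\delta=\frac1\Om\sqrt{\frac{\ve_{\rm d}}{x\nu}}\,,\qquad
R(k)=\frac{S(k)}{\|\chi\B u\s\|_2}\,,\qquad\eta(k)=R(k)\,F^{1/4}\delta\,.
\end{equation}
These definitions imply
\begin{equation}\label{WS}
W\le F^{1/4}\delta\sqrt{\nu\Om/y}\,,\qquad
kS\n\le\|\B\nabla\B u\n\|_4\le F^{1/4}\delta\,\Om\,.
\end{equation}
The inequalities below hold whatever the values of $R$ and $F$. Both are
constants in a Kolmogorov 1941 (K41) range, and intermittency makes them grow
slowly. In a range of exponential decay $R$ is large.

\paragraph{b. Relation between the spectra.}
Consider a band in which the forces vanish, and let
$e(k)=\|\chi\B z\|_2/\|\chi\theta\B u\s\|_2$. The triangle and Cauchy-Schwarz
inequalities give
\begin{equation}\label{spectra}
\left|\left(\frac{\int\chi^2E\n\,dp}{\int\chi^2\theta^2E\s\,dp}\right)^{1/2}
-1\right|\le e\,,\qquad
\left|\frac{\int\chi^2\theta E\ns\,dp}{\int\chi^2\theta^2E\s\,dp}-1\right|\le e\,.
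\end{equation}
We divide Eq.~(\ref{main}) by $\|\chi\theta\B u\s\|_2\ge b\|\chi\B u\s\|_2/c$
and insert Eq.~(\ref{WS}). Since $k\sqrt{\nu\Om}/(\Om+\nu k^2)=\sqrt{gb}$,
\begin{equation}\label{error}
e(k)\le c\,\eta\left(\sqrt{gb}+g\,\frac{S\n}{S}\right)\le2c\,\eta\sqrt g\,.
\end{equation}
Thus, in the sense of band averages,
\begin{equation}\label{law}
E\n=\theta^2E\s\,,\qquad E\ns=\theta E\s\,,
\end{equation}
with a relative error of order $\eta\min(1,k/k_*)$ at most. These relations
take the place of Eq.~(\ref{closure}).

\paragraph{c. The balance equation.}
Let $\Pi=x\ve\n+y\ve\s$ be the total energy flux, where $\ve_i(k)$ is the flux
in the component $i$. Outside the forced bands, Eqs.~(\ref{eom}) give
$d\Pi/dk=-2x\nu k^2E\n-2xy\Om E_w$. By Eq.~(\ref{theta}),
\[
x(\nu k^2+\Om\n-\lambda)=x(\Lambda-\Om\s)=xy\Om/\theta\,,\qquad
y(\Om\s-\lambda)=xy\Om\,\theta\,.
\]
We can therefore complete the square. In terms of the spectrum of $\B z$,
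$E_z=E\n-2\theta E\ns+\theta^2E\s\ge0$, the balance reads
\begin{equation}\label{balance}
-\frac{d\Pi}{dk}=2\lambda(k)E(k)+\frac{2xy\Om}{\theta(k)}\,E_z(k)\,.
\end{equation}
Integrate this with the weight $\chi^2$. The last term gives at most
$c\,x\Om\,b\,e^2\|\chi\B u\s\|_2^2$. By Eq.~(\ref{lambda}), the first term on
the right gives at least $x\Om\,g\|\chi\B u\s\|_2^2/c$. Their ratio is at most
$c\,e^2/g$, and Eq.~(\ref{error}) leads to
\begin{equation}\label{twosided}
1\le\frac{-\int\chi^2\,(d\Pi/dp)\,dp}{2\int\chi^2\lambda E\,dp}
\le1+c\,\eta^2(k)\,.
\end{equation}
At every density ratio, the two fluids thus lose energy like one fluid with the
damping rate $\lambda(k)$. The correction is of second order in $\eta$ and has
a definite sign.

\section{ENERGY SPECTRA FOR AN ARBITRARY DENSITY RATIO}

\subsubsection*{{\rm 2A.} Strong mutual friction}

In this subsection we make two assumptions. First, we take $\eta\ll1$ and use
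Eq.~(\ref{law}) and $d\Pi/dk=-2\lambda E$ at each $k$. Second, as in
Ref.~\cite{LNS}, we adopt the Kovasznay model of the flux~\cite{Kov},
\begin{equation}\label{kov}
E_i=C\ve_i^{2/3}k^{-5/3}\,,
\end{equation}
where $C$ is the Kolmogorov constant. The resulting spectra are model results
to that extent.

\paragraph{a. General solution.}
Equations (\ref{law}) and (\ref{kov}) give $\ve\n=\theta^3\ve\s$. Hence
$\Pi=(y+x\theta^3)\ve\s$ and $E=(y+x\theta^2)E\s$, and the balance equation
separates:
\[
\frac{d\,\Pi^{1/3}}{dk}=-\frac{2C}{3}\,\Om\s(1-\theta)\,
\frac{y+x\theta^2}{(y+x\theta^3)^{2/3}}\,k^{-5/3}\,.
\]
It is convenient to use $\theta$ as the variable. From Eq.~(\ref{theta}),
\[
\frac{k^2}{k_*^2}=\frac{(1-\theta)(y+x\theta)}{\theta}\,,\qquad
\frac{d}{d\theta}\frac{k^2}{k_*^2}=-\frac{y+x\theta^2}{\theta^2}\,.
\]
We let $k_0\to0$ and put $\Pi(0)=\ve$ and $\tau=\sqrt{\nu/\ve}$. Integration
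gives
\begin{subequations}\label{solution}
\begin{align}
E\s(k)&=\frac{C\ve^{2/3}k^{-5/3}}{(y+x\theta^3)^{2/3}}
\Big[1-\frac C3\,x\,(\Om\tau)^{2/3}J_x(\theta)\Big]^2\,,\qquad
E\n=\theta^2E\s\,,\label{sola}\\
J_x(\theta)&=\int_\theta^1\frac{H(t)\,dt}{t^{2/3}(1-t)^{1/3}}\,,\qquad
H(t)=\frac{(y+xt^2)^2}{(y+xt)^{4/3}(y+xt^3)^{2/3}}\,,
\end{align}
\end{subequations}
with $\theta(k)$ from Eq.~(\ref{thetak}). The square bracket equals
$(\Pi/\ve)^{1/3}$, and the solution holds as long as it is positive.

The inequality $(y+xt^2)^2\le(y+xt)(y+xt^3)$ shows that $H\le1$. The
inequalities $y+xt^2\ge t(y+xt)$ and $y+xt^2\ge y+xt^3$ show that
$H\ge t^{4/3}$. Thus $J_x(0)$ lies between the beta integrals
$B(5/3,2/3)>1$ and $B(1/3,2/3)=2\pi/\sqrt3$. The cascade continues to
arbitrarily large $k$ with a nonzero flux if and only if $\Om<\Om_{\rm c}$,
where
\begin{equation}\label{crit}
\Om_{\rm c}\tau=\left[\frac{3}{C\,x\,J_x(0)}\right]^{3/2}\,,\qquad
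\frac{\Pi(\infty)}{\ve}=\Big[1-(\Om/\Om_{\rm c})^{2/3}\Big]^3\,.
\end{equation}

It remains to see when $\delta$ is small. The bound $\ve_{\rm d}\le\ve$ always
gives $\delta\le1/(\sqrt x\,\Om\tau)$. On the solution itself
$\ve_{\rm d}\le3\ve(\Om/\Om_{\rm c})^{2/3}$, so that
$\delta^2\le CJ_x(0)(\Om\tau)^{-4/3}$. For $R$ and $F$ of order one, the
solution is therefore self-consistent whenever $\Om\tau\gg1$.

\paragraph{b. Small normal density.}
For $x\ll1$ we have $\Om_{\rm c}\tau\sim x^{-3/2}\gg1$, so the transition lies
inside the strong-friction region. Here $\theta=1/(1+k^2/k_*^2)$ and $H=1$. The
integral becomes elementary: with $v=(k/k_*)^{2/3}$ it equals
\begin{equation}\label{I}
I(k)=\int_0^v\frac{3v'\,dv'}{1+v'^3}
=\frac12\ln\frac{1-v+v^2}{(1+v)^2}
+\sqrt3\left(\arctan\frac{2v-1}{\sqrt3}+\frac\pi6\right).
\end{equation}
For $\Om\ll\Om_{\rm c}$ we recover the spectra of Ref.~\cite{LNS}, namely a K41
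superfluid spectrum and a normal one that changes from $k^{-5/3}$ to
$k^{-17/3}$ at $k_*$.

For $\Om\sim\Om_{\rm c}$, however, the light component removes a finite part of
the flux. At $k\gg k_*$ one has $\theta\simeq yk_*^2/k^2$ and
$J_x(0)-J_x(\theta)\simeq3\theta^{1/3}$. With $\ve_\infty=\Pi(\infty)/y$,
Eq.~(\ref{sola}) becomes
\begin{equation}\label{tail}
E\s\simeq Ck^{-5/3}\big(\ve_\infty^{1/3}+C\Om\s k^{-2/3}\big)^2\,,\qquad
E\n\simeq\frac{\Om\n^2}{\nu^2k^4}\,E\s\,.
\end{equation}
This form of $E\s$ is known for a normal fluid at rest~\cite{LNV,Vinen05}.
Equation~(\ref{solution}) joins it to the locked range, and Eq.~(\ref{crit})
fixes its free constant. Just below $\Om_{\rm c}$ the superfluid exponents are
successively $-5/3$, $-3$, $-5/3$, and the normal ones are $-5/3$, $-7$,
$-17/3$. In Ref.~\cite{LNS} such a ``knee'' appeared only in the opposite limit
of small superfluid density. Note that the energy transfer is only marginally
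local in a $k^{-3}$ range~\cite{Bif}, so Eq.~(\ref{kov}) is less reliable there.

\paragraph{c. Comparable densities or small superfluid density.}
If $x\sim1$, then $\Om\tau\gg1$ means $\Om\gg\Om_{\rm c}$, and the cascade ends
at $k\ll k_*$. In this range $J_x\simeq\frac32(k/k_*)^{4/3}$, so that
\begin{equation}\label{onefluid}
E\n\simeq E\s\simeq Ck^{-5/3}\Big(\ve^{1/3}-\frac C2\,x\nu k^{4/3}\Big)^2\,,
\qquad E_w\simeq\frac{\nu^2k^4}{\Om^2}\,E\,.
\end{equation}
The first formula is the Kovasznay spectrum of one fluid with the expected
viscosity $x\nu$. Its sharp end is an artifact of Eq.~(\ref{kov}). The second
follows from $\B w=\B z-(1-\theta)\B u\s$, and by Eq.~(\ref{error}) it requires
$k\gg\eta k_*$. In that part of the inertial interval the slip spectrum
increases as $k^{7/3}$. An increasing slip spectrum was seen in the simulations
of Ref.~\cite{RBL}, which used a local friction law.

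\subsubsection*{{\rm 2B.} Arbitrary mutual friction}

We now drop both assumptions of Section~2A.

\paragraph{a. Small $k$: locking.}
Define $k_{\rm d}=k_*/\delta=(x\Om^3/\ve_{\rm d})^{1/2}$, in which the
viscosity does not appear. Equation~(\ref{error}) gives
\begin{equation}\label{lock}
e(k)\le c\,RF^{1/4}\,k/k_{\rm d}\,.
\end{equation}
The squared correlation coefficient of $\chi\B u\n$ and $\chi\theta\B u\s$ is
at least $1-e^2$. For bounded $R$ and $F$, the loss of coherence is therefore
at most of order $(k/k_{\rm d})^2$. By Eqs.~(\ref{lambda}) and
(\ref{twosided}), the dissipation in any unforced band is no larger than that
caused by the viscosity
\begin{equation}\label{visc}
x\nu+c\,R^2F^{1/2}\,\ve_{\rm d}/\Om^2\,.
\end{equation}
In a K41 range with turnover frequency $\gamma(k)$, the second term removes a
fraction of the flux of order $(\gamma/\Om)^2$ per octave at most. The sum over
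octaves converges at small $k$. Friction thus leaves the flux constant for
$\gamma\ll\Om$, at any density ratio.

\paragraph{b. Large $k$: the normal tail.}
Equations (\ref{WS}) and (\ref{error}) also give
\[
e(k)\le c\,\eta\left[\frac{k_*}{k}+\frac{F^{1/4}\delta\,\Om}{kS(k)}\right].
\]
If the superfluid cascade continues, with $kS\to\infty$ and $R$ bounded, then
$e\to0$. Hence $E\n\simeq\Om\n^2E\s/\nu^2k^4$ for every density ratio and every
$\Om$. The $k^{-17/3}$ law, obtained in Ref.~\cite{LNS} for
$\rho\n\ll\rho\s$, accompanies any such K41 tail of the superfluid.

\paragraph{c. A bound on the flux.}
Suppose only that the efficiency of the cascade is limited: $\Pi>0$ and
$E\ge C_-\Pi^{2/3}k^{-5/3}$ on an unforced interval from $k_0$ to $k$, with
$\Pi(k_0)=\ve$. We drop the last term in Eq.~(\ref{balance}), use the lower
bound (\ref{lambda}) and integrate. The result is
\begin{equation}\label{fluxbound}
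\Big[\frac{\Pi(k)}{\ve}\Big]^{1/3}\le
1-\frac{C_-}{3}\,x\,(\Om\tau)^{2/3}\,[I(k)-I(k_0)]\,.
\end{equation}
For $k_0/k_*\to0$, no such cascade can extend to infinite $k$ if
$\Om\tau>[3\sqrt3/(2\pi C_-x)]^{3/2}$. This statement involves neither $R$ nor
$F$. For $x\to0$ and $C_-=C$, the threshold coincides with Eq.~(\ref{crit}).

\section{COMPARISON WITH THE CLOSURE AND ROLE OF COUNTERFLOW}

\paragraph{a. The strong-coupling limit in coflow.}
One comparison needs no assumption on the statistics. Take a periodic box,
remove the modes with $k>1/\ell$, and drive both fluids by the same steady
force, with all spatial means equal to zero. Equations~(\ref{eom}) then form a
finite system of ordinary differential equations.

The completion of the square in Eq.~(\ref{balance}) is valid at each instant.
With Eq.~(\ref{lambda}), it shows that the energy is damped at a rate bounded
from below as $\Om\to\infty$. All trajectories thus enter a ball whose radius
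does not depend on $\Om$. It follows that stationary averages exist, and that
$\ve$, $S$ and $\max|\B w|$ stay bounded. Then
$W^4\le\max|\B w|^2\,\ve/(xy\Om)=O(\Om^{-1})$. Moreover
$1-\theta=\nu k^2/\Om+O(\Om^{-2})$, so the force term in the numerator of
Eq.~(\ref{main}) is $O(\Om^{-1})$. In each band below the cutoff,
Eq.~(\ref{main}) therefore gives
\[
\|\chi(\Om\B w-\nu\Delta\B u\s)\|_2=O(\Om^{-1/4})\,.
\]
The difference $E-E\ns$ is the cross-spectrum of $\B w$ and
$x\B u\n-y\B u\s$. Hence, as $\Om\to\infty$,
\begin{equation}\label{compare}
\Om(E-E\ns)=
\begin{cases}
(y-x)\,\nu k^2E+o(1)&\mbox{from Eqs.~(\ref{eom})}\,,\\[2pt]
(\nu k^2+\gamma\n+\gamma\s)\,E+o(1)&\mbox{from Eq.~(\ref{closure})}\,.
\end{cases}
\end{equation}
The two lines differ by $(2x\nu k^2+\gamma\n+\gamma\s)E$. They disagree in
every shell that retains energy, even if the turnover frequencies are omitted.

The difference matters because friction multiplies the cross-spectrum by $\Om$
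in the energy balance. Take $x=y$ and negligible viscosity, with
$\gamma\n=\gamma\s=\gamma=C_1\Pi^{1/3}k^{2/3}\ll\Om$, where $C_1$ is a constant.
Equation~(\ref{closure}) gives $E_w\simeq4\gamma E/\Om$, and hence
$d\Pi/dk\simeq-2\gamma E$. With Eq.~(\ref{kov}) this means
$\Pi\propto k^{-2CC_1}$. The closure thus loses a fixed fraction of the flux in
each octave, however strong the coupling, and it has no K41 range at equal
densities. This is in contrast with Eq.~(\ref{visc}). The frictional loss
carries the factor $xy$, which is why the defect does not show in the limits
studied in Ref.~\cite{LNS}.

Its origin can be seen in the Langevin derivation~\cite{KLPP}, where the
nonlinear terms of the two fluids are replaced by damping and by uncorrelated
random forces. When the velocities are locked, these nonlinear terms are almost
identical.

\paragraph{b. Counterflow.}
Consider an unforced band in case (iii), with $\nu k^2\ll kU\ll\Om$. Then
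$1-\theta\simeq\sigma/\Om$ and $g\simeq kU/\Om$. Since
$\B z=\B w+(1-\theta)\B u\s$, Eq.~(\ref{main}) becomes
\[
\|\chi[\B w+(1-\theta)\B u\s]\|_2\le
c\,R\left(\frac WU+\frac{kS\n}{\Om}\right)\frac{kU}{\Om}\,\|\chi\B u\s\|_2\,.
\]
Let $\mu=\|\chi\,\B U\adv\B u\s\|_2/(kU\|\chi\B u\s\|_2)$. This number is of
order one unless the band is concentrated near the plane $\B k\perp\B U$.
Suppose that $R(W/U+kS\n/\Om)$ and $\nu k/U$ are small compared with $\mu$.
Then $E\n\simeq E\s$, and the three-dimensional spectra satisfy, in the band
average,
\begin{equation}\label{counter}
E_w(\B k)\simeq\frac{(\B k\cdot\B U)^2}{\Om^2}\,E(\B k)\,.
\end{equation}
Friction therefore damps the velocity at the rate $xy(\B k\cdot\B U)^2/\Om$.

The counterflow closure, in the form of Eq.~(1.6a) of Ref.~\cite{LLNP}, is
$E\ns=\Om^2E/[\Om^2+(\B k\cdot\B U)^2]$. At equal densities
$E_w=2(E-E\ns)$, so the closure gives twice the value (\ref{counter}). It has
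the right dependence on the direction of $\B k$, but it doubles the frictional
loss in the coupled range. For $\rho\n<\rho\s$, case (ii) extends
Eq.~(\ref{main}) to $kU\gtrsim\Om$, with the complex $\theta$ of
Eq.~(\ref{theta}).

\section{CONCLUSIONS}

We have replaced the closure for the cross-correlation in two-fluid turbulence
by the relation $\B u\n\simeq\theta\B u\s$, whose error is bounded by
Eq.~(\ref{main}). In coflow this reduces the energy balance to that of one
fluid with a known damping rate, with the two-sided bound (\ref{twosided}).
These statements hold for any density ratio and any coupling. They correct the
accepted closure both in coflow and in counterflow. Combined with the Kovasznay
flux, they give the spectra (\ref{solution}) and the critical friction
(\ref{crit}).

For He~II, write $\ve=\nu'\omega_0^2$ with an effective viscosity $\nu'$. Then
$\Om\tau=(\alpha\rho/\rho\n)\sqrt{\nu/\nu'}$. We take $\nu'\sim0.1\kappa$ as an
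order of magnitude, where $\kappa$ is the circulation quantum, and the other
parameters from Table~I of Ref.~\cite{Boue}. This gives $\Om\tau\sim16$ at
1.0~K, $8$ at 1.1~K and $1$ at 1.8~K. The spectra (\ref{solution}) are thus
best suited to the lower end of the two-fluid range. At higher temperatures one
has the results of Section~2B.

Several questions remain open. We have not computed the constant $c$. Nor have
we proved that $R$ and $F$ grow slowly with the Reynolds number, which is a
problem of the same kind as intermittency in a classical fluid. For weak
friction, our inequality does not determine the cross-correlation between
$k_{\rm d}$ and the viscous scale, or the part of the flux lost near
$k_{\rm d}$. Finally, all the results refer to mean-field friction and to
scales above $\ell$. Fluctuations of the vortex line density and Kelvin waves
require a separate treatment. Within these limits, Eqs.~(\ref{law}),
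(\ref{compare}) and (\ref{counter}) contain no adjustable parameter, and
existing two-fluid codes could test them directly.

\end{document}
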